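\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ind}{\operatorname{Index}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainq}{Main Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{How much localization does large-scale geometry obstruct?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a manifold of polynomial growth, a projection with non-trivial class in the $K$-theory of the Roe algebra is known to have no rapidly decaying Wannier basis. We remove the growth assumption and determine how much pointwise decay is forbidden. The threshold is $r^{-\nu}$ for volume growth $r^\nu$, and $e^{-hr/2}/r$ for Gromov hyperbolic manifolds of growth $e^{hr}$. For arbitrary growth it is given by an integral test. All three results are optimal. In particular, the lowest Landau level of the hyperbolic plane does have exponentially localized Wannier bases, and we find their best possible decay.
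\end{abstract}

\section{Introduction}

An isolated band of a periodic Schr\"odinger operator is spanned by the translates of finitely many Wannier functions, and the topology of the Bloch bundle limits how fast these can decay. In the plane, a non-zero Chern number forces their second moments to diverge \cite{MPPT}, while pointwise decay like $r^{-2}$ remains possible \cite{Thouless,RZE,BTY}. In three dimensions the corresponding rate is $r^{-5/2}$ \cite{BTY2}.

Ludewig and Thiang \cite{LT} found an obstruction which needs no periodicity. Let $X$ be a Riemannian manifold of polynomial volume growth, which is a union of two closed sets whose Roe algebras have trivial $K_0$-group. They proved that if a projection $p$ has non-zero class in $K_0(C^*(X))$, then its range has no orthonormal basis $\{w_\gamma\}_{\gamma\in\Gamma}$, with $\Gamma\subset X$ uniformly discrete, such that
\begin{equation}\label{eq:env}
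|w_\gamma(x)|\le\phi(d(x,\gamma)),\qquad\gamma\in\Gamma,\ x\in X,
\end{equation}
for an \emph{envelope} $\phi$ decaying faster than every power. Kordyukov and Manuilov \cite{KM} showed that the decomposition is unnecessary for connected spaces of bounded geometry. For $X=\R^d$, Rossi and Panati \cite{RP} weakened the decay to a uniform bound on moments of some order greater than $d$, which covers $\phi(r)=r^{-d-\varepsilon}$. In the plane, the analogous statement for the Chern marker is due to \cite{MMP,LS}, and Bols \cite{Bols} proved a converse on $\Z^2$.

These results leave three things undecided.
\begin{enumerate}
\item[(1)] They stop short of the borderline envelope, even on $\R^d$.
\item[(2)] They give no decay threshold beyond polynomial growth. This excludes the hyperbolic plane, whose Landau levels are basic examples of non-trivial projections.
\item[(3)] Outside Euclidean space, they do not say whether the decay assumptions are needed.
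\end{enumerate}

\begin{mainq}
Which envelopes are ruled out by a non-trivial class in $K_0(C^*(X))$, and how does the answer depend on the geometry of $X$?
\end{mainq}

Throughout, $X$ is a complete, connected, non-compact Riemannian manifold with
\begin{equation}\label{eq:standing}
0<\inf_x\vol B_r(x)\le\sup_x\vol B_r(x)<\infty\qquad\text{for each }r>0.
\end{equation}
This holds under the volume assumptions of \cite{LT}, and for all manifolds of bounded geometry. Let $\Lambda(r)$ be the norm on $L^2(X)$ of the integral operator with kernel $1_{d(x,y)\le r}$. Our answer (Theorems \ref{thm:main} and \ref{thm:sharp}) is the following.

\begin{mainthm}
Let $p\in C^*(X)$ be a projection with $[p]\ne0$. Whatever the uniformly discrete set of centers, its range has no orthonormal basis with an envelope $\phi$ of the following kinds.
\begin{enumerate}
\item[(a)] For any $X$: $\phi(r)\le\eta(\log\Lambda(r))/\Lambda(r)$ for large $r$, where $\eta$ is non-increasing and $\int_0^\infty\eta<\infty$.
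\item[(b)] If $\vol B_r(x)\le A(1+r)^\nu$ for all $x$ and $r$: $\phi(r)=o(r^{-\nu})$.
\item[(c)] If $X$ is Gromov hyperbolic and $\vol B_r(o)\le Ae^{hr}$ for some $o\in X$ and all $r$: $\phi(r)=o(e^{-hr/2}/r)$.
\end{enumerate}
Each statement is optimal. Part (a) is false for every positive non-increasing $\eta$ with $\int_0^\infty\eta=\infty$ and $\sup_t\eta(t)/\eta(2t)<\infty$. Part (b) is false with $O$ in place of $o$, for every $\nu\ge2$. On hyperbolic space $\HH^n$, where $h=n-1$, every projection with $[p]\neq0$ whose kernel is $O(e^{-\beta d(x,y)})$ for some $\beta>h/2$ has a basis with envelope $O(e^{-hr/2}/r)$.
\end{mainthm}

On $\R^d$ one has $\Lambda(r)\asymp r^d$, and on $\HH^n$ one has $\Lambda(r)\asymp re^{hr/2}$, so in both cases the threshold is $1/\Lambda$. It is natural to guess that $o(1/\Lambda)$ is ruled out on every manifold. The optimality of (a) disproves this guess. In Section \ref{sec:Landau} we apply the theorem to Landau levels, and find that the theorem of \cite{LT} is false on the hyperbolic plane.

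Several ideas are borrowed. The comparison with a compactly supported basis is the strategy of \cite{LT}, and (a) refines their Schur test. Part (b) is modelled on the degree theory for maps of vanishing mean oscillation \cite{BN}, and uses the slowly varying unit vectors of Yu's property A \cite{Yu}. Part (c) rests on a theorem of Higson and Roe \cite{HR}. Our basis on $\HH^n$ combines an Eilenberg swindle with the device of spreading each bad vector over many good ones, in the spirit of Bourgain \cite{Bourgain}. The example for (a) uses the projections onto constant functions on expanders, known from \cite{HLS}.

\section{Wannier projections in Roe algebras}

We write $\chi_Y$ for multiplication by the indicator function of $Y$, and $C$ for constants which may change from line to line. An operator $T$ on $L^2(X)$ has \emph{propagation at most $R$} if $\chi_YT\chi_{Y'}=0$ whenever $d(Y,Y')>R$. It is \emph{locally compact} if $\chi_YT$ and $T\chi_Y$ are compact for bounded $Y$. The locally compact operators of finite propagation are by definition dense in the \emph{Roe algebra} $C^*(X)$.

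Choosing a maximal $1$-separated set $\{z_Q\}$, we partition $X$ into Borel \emph{cells} $Q$ with $B_{1/2}(z_Q)\subset Q\subset B_1(z_Q)$. For a bounded Borel map $x\mapsto\xi_x$ into a separable Hilbert space $\mathcal K$, define $M_\xi:L^2(X)\to L^2(X)\otimes\mathcal K$ by $M_\xi\psi(x)=\psi(x)\xi_x$. The next estimate is standard.

\begin{lemma}\label{lem:osc}
If $T$ has propagation at most $R$, then
\[
\|(T\otimes1)M_\xi-M_\xi T\|\le C_R\|T\|\sup_{d(x,y)\le R+2}\|\xi_x-\xi_y\|.
\]
\end{lemma}
\begin{proof}
Replacing $\xi$ by $\xi_{z_Q}$ on each cell changes $M_\xi$ by at most the supremum. The operator then has blocks $\chi_QT\chi_{Q'}\otimes(\xi_{z_{Q'}}-\xi_{z_Q})$, which vanish unless $d(z_Q,z_{Q'})\le R+2$. By \eqref{eq:standing}, each row and column has boundedly many non-zero blocks.
\end{proof}

Let $u$ be a bounded matrix-valued function whose oscillation on balls of any fixed radius tends to zero at infinity. The same argument, applied outside a large ball, shows that $[T,u]$ is compact for $T\in C^*(X)$. If $u$ is unitary outside a compact set, then $p\mapsto\Ind(pup)$ therefore induces a homomorphism $K_0(C^*(X))\to\Z$.

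\begin{definition}
A set $\Gamma\subset X$ is \emph{uniformly discrete} if the balls $B_\rho(\gamma)$, $\gamma\in\Gamma$, are disjoint for some $0<\rho\le1$. A \emph{Wannier basis} for a projection $p$ is an orthonormal basis $\{w_\gamma\}_{\gamma\in\Gamma}$ of its range indexed by such a set. It has \emph{envelope} $\phi$ if \eqref{eq:env} holds almost everywhere.
\end{definition}

By \eqref{eq:standing},
\begin{equation}\label{eq:count}
\#(\Gamma\cap B_r(x))\le C\vol B_{r+1}(x).
\end{equation}
Given a Wannier basis, we define operators $W,W_L,E:\ell^2(\Gamma)\to L^2(X)$ by
\[
W\delta_\gamma=w_\gamma,\qquad W_L\delta_\gamma=\chi_{B_L(\gamma)}w_\gamma,\qquad E\delta_\gamma=\vol(B_\rho(\gamma))^{-1/2}1_{B_\rho(\gamma)}.
\]
Then $W^*W=E^*E=1$ and $WW^*=p$. By \eqref{eq:count}, $W_L$ is bounded, and both $W_LE^*$ and $q=EE^*$ lie in $C^*(X)$. The following fact is due to \cite{KM}. We include a short proof.

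\begin{lemma}\label{lem:q}
$[q]=0$ in $K_0(C^*(X))$.
\end{lemma}
\begin{proof}
Joining cell centers at distance at most $2$ gives a connected, locally finite, infinite graph. Exhaust its vertices by finite sets $\emptyset=F_0\subset F_1\subset\cdots$. For a vertex $z$, let $n(z)$ be the largest $n$ such that $z$ lies in an infinite component of the complement of $F_n$. Choose an infinite injective path from $z$ in that component. The complement of $F_n$ has finitely many components, so $n(z)\to\infty$ as $z\to\infty$. Thus each vertex lies on only finitely many paths.

Let $\gamma_1,\gamma_2,\dots$ be the path starting at the center of the cell of $\gamma$. A bounded set contains $\gamma_k$ for only finitely many pairs $(\gamma,k)$. We can therefore extend the family $e_{\gamma,0}=E\delta_\gamma$ inductively to an orthonormal family $\{e_{\gamma,k}\}_{k\ge0}$, with $e_{\gamma,k}$ supported in $B_1(\gamma_k)$ for $k\ge1$. The operator $S=\sum_{\gamma,k}e_{\gamma,k+1}\otimes e_{\gamma,k}^*$ lies in $C^*(X)$ and satisfies $S^*S=q+SS^*$.
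\end{proof}

\begin{proposition}\label{prop:approx}
Suppose that $p\in C^*(X)$ has a Wannier basis with $\|W_L^*W_L-1\|<\frac12$ and $\|W_LW_L^*-p\|<\frac12$ for some $L$. Then $[p]=0$.
\end{proposition}
\begin{proof}
The operator $U=W_L(W_L^*W_L)^{-1/2}$ is an isometry, and $UE^*\in C^*(X)$ by functional calculus. So $[UU^*]=[q]=0$. Since $UU^*-W_LW_L^*=U(1-W_L^*W_L)U^*$, we have $\|UU^*-p\|<1$, and $[p]=[UU^*]$.
\end{proof}

\section{Non-existence of Wannier bases beyond the threshold}

We start without any growth assumption. Note that
\[
\vol B_{r/2}(x)\le\Lambda(r)\le\sup_y\vol B_r(y),
\]
so $\Lambda$ is finite, non-decreasing and unbounded.

\begin{proposition}\label{prop:general}
If a projection $p$ has a Wannier basis with envelope as in (a), then $p\in C^*(X)$ and $[p]=0$.
\end{proposition}
\begin{proof}
If $t\ge1$ and $d(x,\gamma)\le t$, then $B_\rho(\gamma)\cap B_t(x)$ contains a ball of radius $\rho/2$, centered on a minimizing geodesic from $\gamma$ to $x$. So for non-negative $c\in\ell^2(\Gamma)$,
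\[
\sum_{\gamma:\,d(x,\gamma)\le t}c_\gamma\le C\int_{B_t(x)}Ec.
\]
Hence the kernel $1_{d(x,\gamma)\le t}$ has norm at most $C\Lambda(t)$ from $\ell^2(\Gamma)$ to $L^2(X)$.

Let $I_k=\{r\ge1:e^k\le\Lambda(r)<e^{k+1}\}$. By monotone convergence, the kernel $1_{d(x,\gamma)\in I_k}$ has norm at most $Ce^{k}$. For large $k$ we have $\phi\le\eta(k)e^{-k}$ on $I_k$, so the corresponding part of $W$ has norm at most $C\eta(k)$. Since $\sum_k\eta(k)<\infty$, we get $\|W-W_L\|\to0$. Thus $WE^*$ and $p$ lie in $C^*(X)$, and Prop.~\ref{prop:approx} applies.
\end{proof}

Under (b) and (c), there is no reason for $W_L$ to converge to $W$ in norm. In the polynomial case we show that it nevertheless becomes almost isometric. Only the following two tails of the basis enter:
\[
\tau(L)=\sup_\gamma\int_{X\setminus B_L(\gamma)}|w_\gamma|^2,\qquad
\sigma(L)=\sup_{z\in X}\sum_\gamma\int_{B_L(z)\setminus B_L(\gamma)}|w_\gamma|^2.
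\]

\begin{proposition}\label{prop:poly}
Suppose that $\vol B_r(x)\le A(1+r)^\nu$ for all $x$ and $r$. If $p\in C^*(X)$ has a Wannier basis with $L^\nu\tau(L)\to0$ and $\sigma(L)\to0$, then $[p]=0$.
\end{proposition}

The volume need not be doubling, so we need a partition of unity adapted to it.

\begin{lemma}\label{lem:xi}
For $L\ge4$ there are unit vectors $\xi_x\in\mathcal K=L^2(X)$, supported in $B_L(x)$, such that, with $C$ independent of $L$,
\begin{align}
\|\xi_x-\xi_y\|&\le Cd(x,y)L^{-1/2},\label{eq:xi1}\\
\sum_{\gamma\in\Gamma\cap B_r(x)}\|\xi_x-\xi_\gamma\|^2&\le Cr^{\nu+1}/L\qquad(1\le r\le L).\label{eq:xi2}
\end{align}
\end{lemma}
\begin{proof}
Put $M=\nu+1$, $b_x=(1-d(x,\cdot)/L)_+$ and $\xi_x=b_x^M/\|b_x^M\|$. Let $m=\vol B_{L/2}(x)$ and $N=\max(\|b_x^M\|,\|b_y^M\|)$, so that $N^2\ge4^{-M}m$. The mean value theorem and H\"older's inequality give
\[
\|b_x^M-b_y^M\|\le M\frac{d(x,y)}L\big(\|b_x^{M-1}\|+\|b_y^{M-1}\|\big)\le C\frac{d(x,y)}LN^{1-1/M}L^{\nu/(2M)}.
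\]
Since $\|\xi_x-\xi_y\|\le2\|b_x^M-b_y^M\|/N$, it follows that
\[
\|\xi_x-\xi_y\|^2\le C\,(d(x,y)/L)^2(L^\nu/m)^{1/M}.
\]
As $m$ is bounded below, this gives \eqref{eq:xi1}. For $r\le L/4$, by \eqref{eq:count}, the number of terms in \eqref{eq:xi2} is at most $C\min(r^\nu,m)\le Cr^{\nu-\nu/M}m^{1/M}$. The sum is then at most $Cr^\nu(r/L)^{2-\nu/M}\le Cr^{\nu+1}/L$. For $r>L/4$, bound each term by $4$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:poly}]
Let $L=2^K$. Consider the isometry $J=M_\xi$, and the isometry $J_\Gamma$ on $\ell^2(\Gamma)$ given by $J_\Gamma c(\gamma)=c_\gamma\xi_\gamma$. We claim that, as $K\to\infty$,
\begin{equation}\label{eq:claim}
\|(W\otimes1)J_\Gamma-JW_L\|\to0,\qquad\|(W^*\otimes1)J-J_\Gamma W_L^*\|\to0.
\end{equation}

First consider the contribution of $W'=W-W_L$. For fixed $z$, the function $f_z(x)=\xi_x(z)$ is supported in $B_L(z)$, and $\int f_z(x)^2dz=1$. Bounding operator norms by Hilbert--Schmidt norms,
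\begin{align*}
\|(W'\otimes1)J_\Gamma c\|^2&=\int\|W'(f_zc)\|^2dz\le\sup_z\|W'\chi_{B_L(z)}\|_{\rm HS}^2\|c\|^2\le CL^\nu\tau(L)\|c\|^2,\\
\|(W'^*\otimes1)J\psi\|^2&=\int\|W'^*(f_z\psi)\|^2dz\le\sup_z\|\chi_{B_L(z)}W'\|_{\rm HS}^2\|\psi\|^2=\sigma(L)\|\psi\|^2.
\end{align*}

It remains to prove \eqref{eq:claim} with $W$ replaced by $W_L$. Let $w_\gamma^j$ be the part of $w_\gamma$ where $2^{j-1}\le d(x,\gamma)<2^j$, for $1\le j\le K$, and let $w_\gamma^0$ be the part where $d(x,\gamma)<1$. Set $\varepsilon_j^2=2^{j\nu}\sup_\gamma\|w_\gamma^j\|^2$, so that $\varepsilon_j\to0$. By Cauchy--Schwarz and \eqref{eq:xi2},
\begin{align*}
\int\Big\|\sum_\gamma w_\gamma^j(x)c_\gamma(\xi_\gamma-\xi_x)\Big\|^2dx
&\le\int\sum_\gamma|w_\gamma^j(x)c_\gamma|^2\sum_{\gamma'\in B_{2^j}(x)}\|\xi_{\gamma'}-\xi_x\|^2dx\le C\varepsilon_j^22^{j-K}\|c\|^2,\\
\sum_\gamma\Big\|\int\overline{w_\gamma^j(x)}\psi(x)(\xi_x-\xi_\gamma)dx\Big\|^2
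&\le\sum_\gamma\|w_\gamma^j\|^2\int_{B_{2^j}(\gamma)}|\psi(x)|^2\|\xi_x-\xi_\gamma\|^2dx\le C\varepsilon_j^22^{j-K}\|\psi\|^2.
\end{align*}
Both remaining norms are thus at most $C\sum_{j\le K}\varepsilon_j2^{(j-K)/2}$, which tends to zero. This proves \eqref{eq:claim}.

Multiplying each operator in \eqref{eq:claim} on the left by its adjoint, we obtain
\[
\|W_L^*W_L-1\|\to0,\qquad\|W_LW_L^*-J^*(p\otimes1)J\|\to0.
\]
By Lemma \ref{lem:osc} and \eqref{eq:xi1}, $J^*(T\otimes1)J\to T$ for $T$ of finite propagation, and hence for all $T\in C^*(X)$. Now apply Prop.~\ref{prop:approx}.
\end{proof}

\begin{remark}
If $\sup_\gamma\int|w_\gamma|^2(1+d(x,\gamma))^{2s}dx<\infty$ with $2s>\nu$, then $\tau(L)\le CL^{-2s}$. Also $\sigma(L)\le\sup_z\sum_\gamma\tau(\max(L,d(z,\gamma)-L))\le CL^{\nu-2s}$. So for projections in $C^*(X)$, Prop.~\ref{prop:poly} contains the theorem of \cite{RP} and extends it to all manifolds of polynomial growth.
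\end{remark}

Now let $X$ be Gromov hyperbolic, with Gromov compactification $\overline X=X\cup\partial X$. The oscillation of any $f\in C(\overline X)$ on balls of fixed radius vanishes at infinity. A projection $p\in C^*(X)$ therefore defines a Toeplitz extension, namely the $*$-homomorphism $f|_{\partial X}\mapsto pfp$ from $C(\partial X)$ to the Calkin algebra of its range. We use the following result of Higson and Roe \cite{HR}; see also \cite[\S6]{FO}.

\begin{theorem}[Higson--Roe]\label{thm:HR}
For a proper geodesic Gromov hyperbolic space, taking the class of the Toeplitz extension defines an isomorphism $K_0(C^*(X))\to\operatorname{Ext}(\partial X)=K_1(\partial X)$.
\end{theorem}

\begin{proposition}\label{prop:hyp}
Let $X$ be as in (c). If $p\in C^*(X)$ has a Wannier basis with envelope $o(e^{-hr/2}/r)$, then $[p]=0$.
\end{proposition}
\begin{proof}
Let $Y,Y'\subset X$ be Borel sets with disjoint closures in $\overline X$. The Gromov product is bounded on $Y\times Y'$, so there is $D$ with $d(x,y)\ge d(o,x)+d(o,y)-D$ for $x\in Y$ and $y\in Y'$. Let $X_i=B_{i+1}(o)\setminus B_i(o)$. By \eqref{eq:count},
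\[
\|\chi_{Y\cap X_i}W\chi_{Y'\cap X_j}\|_{\rm HS}\le Ce^{h(i+j)/2}\sup_{r\ge i+j-D}\phi(r)=o\Big(\frac1{i+j+1}\Big).
\]
The Hilbert matrix $(i+j+1)^{-1}$ is bounded on $\ell^2$. Hence $\chi_YW\chi_{Y'}$ is the norm limit of its finite rank parts $i+j\le T$, and is compact.

We conclude as in Kasparov's lemma. Let $f\in C(\overline X)$ be real, let $\chi_i$ be the indicator of $\{i\varepsilon\le f<(i+1)\varepsilon\}$, and put $f'=\sum_ii\varepsilon\chi_i$. Then $\chi_iW\chi_j$ is compact for $|i-j|\ge2$. Modulo compact operators, $f'W-Wf'$ thus equals $\varepsilon\sum_i(\chi_{i+1}-\chi_{i-1})W\chi_i$, which has norm at most $2\varepsilon$. Letting $\varepsilon\to0$ shows that $fW-Wf$ is compact.

The operator $fE-Ef$ is compact as well. So $WE^*$ is a unitary equivalence between the Toeplitz extensions of $q$ and $p$. By Theorem \ref{thm:HR} and Lemma \ref{lem:q}, $[p]=[q]=0$.
\end{proof}

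\begin{theorem}\label{thm:main}
If $p\in C^*(X)$ and $[p]\ne0$, then $p$ has no Wannier basis with an envelope as in (a), (b) or (c).
\end{theorem}
\begin{proof}
Cases (a) and (c) are Propositions \ref{prop:general} and \ref{prop:hyp}. In case (b), let $\varepsilon(L)=\sup_{r\ge L}r^\nu\phi(r)$. Summing over dyadic shells gives $\tau(L)\le C\varepsilon(L)^2L^{-\nu}$ and $\sum_{d(x,\gamma)\ge L}|w_\gamma(x)|^2\le C\varepsilon(L)^2L^{-\nu}$. The latter implies $\sigma(L)\le C\varepsilon(L)^2$, so Prop.~\ref{prop:poly} applies.
\end{proof}

\section{Existence of Wannier bases at the threshold}

Two of our examples start from the usual two-band Chern insulator. Let $\boldsymbol\sigma$ be the Pauli matrices, and put
\[
\mathbf n(k)=(\sin k_1,\sin k_2,1-\cos k_1-\cos k_2),\qquad\Pi(k)=\tfrac12\big(1+\mathbf n\cdot\boldsymbol\sigma/|\mathbf n|\big).
\]
The section $\Pi(k)e_1$ has a single, non-degenerate zero at $k=0$, so the Chern number is $\pm1$. This symbol defines a projection $\Pi$ on $\ell^2(\Z^2;\C^2)$, and projections $\Pi_L$ of rank $L^2$ on $\ell^2((\Z/L)^2;\C^2)$. Their matrix entries decay rapidly, uniformly in $L$. We use two known index formulas.
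\begin{enumerate}
\item[(I1)] $\Ind(\Pi u\Pi)=\pm1$, where $u(a)=(a_1+ia_2)/|a|$ and $u(0)=1$ \cite{BES}.
\item[(I2)] For large $L$, the Bott index of the almost commuting, almost unitary matrices $\Pi_Le^{2\pi ia_1/L}\Pi_L$ and $\Pi_Le^{2\pi ia_2/L}\Pi_L$ is $\pm1$ \cite{EL,Toniolo}.
\end{enumerate}

\begin{proposition}\label{prop:polyex}
For every $\nu\ge2$ there is a surface $X$ of bounded geometry with $\vol B_r(x)\le A(1+r)^\nu$, and a projection $p\in C^*(X)$ with $[p]\ne0$, which has a Wannier basis with envelope $C(1+r)^{-\nu}$.
\end{proposition}
\begin{proof}
The unit section $\psi=\Pi e_1/|\Pi e_1|$ satisfies $|\partial^\alpha\psi(k)|\le C_\alpha|k|^{-|\alpha|}$. Decomposing dyadically around $k=0$ and integrating by parts gives Thouless' rate for its Fourier coefficients:
\[
|\hat\psi(a)|\le C\sum_{j\ge0}4^{-j}(1+2^{-j}|a|)^{-3}\le C(1+|a|)^{-2}.
\]
The translates of $\hat\psi$ form an orthonormal basis of the range of $\Pi$.

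We add shortcuts to $\Z^2$. Take nodes $(a,k)$ with \emph{level} $k\ge0$ and $a\in2^k\Z^2$. Join $(a,k)$ by a path of $\ell_k=\lceil4^{k/\nu}\rceil$ edges to each $(a',k)$ with $|a-a'|=2^k$, and to $(a,k+1)$ if that is a node. The resulting graph has degree at most $6$. Climbing to the first level with $2^k\ge|a-b|$ costs $O(\ell_k)$ steps, so
\begin{equation}\label{eq:snow}
d((a,0),(b,0))\le C|a-b|^{2/\nu}.
\end{equation}

To bound the growth, it suffices to consider a ball of radius $r\ge1$ centered at a node. Let $K$ be minimal with $\ell_K>r$, so that $4^K\le4r^\nu$. The ball crosses no path of length $\ell_K$ or more. If its center has level greater than $K$, it has at most $6r+1$ vertices. Otherwise all its nodes have level at most $K$, and their coordinates $a$ differ from that of the center by at most $r\max_{k<K}2^k/\ell_k\le2^{K+1}$. It then has at most $C\sum_{k\le K}4^{K-k}\ell_k\le Cr^\nu$ vertices.

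Replace each vertex of degree $j$ by a fixed sphere with $j$ holes, and glue along the edges. This gives a surface $X$ of bounded geometry, quasi-isometric to the graph and with the same growth. Let $\iota:\ell^2(\Z^2;\C^2)\to L^2(X)$ send the two basis vectors at $a$ to the normalized indicators of two fixed disjoint discs in the piece $(a,0)$. By \eqref{eq:snow}, $p=\iota\Pi\iota^*$ lies in $C^*(X)$, and the basis $w_a=\iota\hat\psi(\cdot-a)$ has envelope $C(1+r)^{-\nu}$.

Finally, set $u(a,k)=u(a)$, and interpolate along each path at constant speed on a shortest arc of the unit circle. Across an edge of a level $k$ path near $a$, the value of $u$ changes by at most $C\min(1,2^k/|a|)/\ell_k$. For each $\varepsilon>0$, this exceeds $\varepsilon$ on only finitely many edges. Regard $u$ as a function on $X$ which is constant on each piece. Then $\Ind(pup)=\pm1$ by (I1), so $[p]\ne0$.
\end{proof}

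We turn to $X=\HH^n$, with $h=n-1$ and $\phi_0(r)=e^{-hr/2}/(1+r)$.

\begin{proposition}\label{prop:hypex}
Let $p$ be a projection on $L^2(\HH^n)$ whose kernel satisfies $|p(x,y)|\le Ce^{-\beta d(x,y)}$ with $\beta>h/2$. Then $p\in C^*(\HH^n)$. If $[p]\ne0$, then $p$ has a Wannier basis with envelope $C\phi_0$.
\end{proposition}

We will use operators between $L^2(X)$ and spaces $\ell^2(S)$, where the elements of $S$ are located at points of $X$. For such operators put
\[
\|T\|_\phi=\sup_{Q,Q'}\|\chi_QT\chi_{Q'}\|/\phi(d(z_Q,z_{Q'})).
\]
We write $\|T\|_\alpha$ when $\phi(r)=e^{-\alpha r}$, and call $T$ \emph{fast} if $\|T\|_\alpha<\infty$ for some $\alpha>h/2$.

\begin{lemma}\label{lem:conv}
Let $\beta>\alpha>h/2$, and let $\phi$ be $e^{-\alpha r}$ or $\phi_0$. Then $\|S\|\le C\|S\|_\beta$ and $\|ST\|_\phi\le C\|S\|_\beta\|T\|_\phi$. In particular, products of fast operators are fast, and $(1+S)^{-1/2}$ is fast if $\|S\|_\beta$ is small enough.
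\end{lemma}
\begin{proof}
It suffices to show that $\sum_Qe^{-\beta d(x,z_Q)}\phi(d(z_Q,y))\le C\phi(d)$, where $d=d(x,y)$. Indeed, the first claim then follows from the Schur test, and the last from the binomial series.

For a point $z$, define $0\le t\le d$ and $s\ge0$ by $d(x,z)=t+s$ and $d(z,y)=d-t+s$. By hyperbolicity, $z$ lies within $s+C$ of the point of the geodesic $[x,y]$ at distance $t$ from $x$. So at most $Ce^{hs}$ cell centers have $(t,s)$ in a given unit square. Moreover $\phi(d-t+s)\le\phi(d)(1+t)e^{\alpha(t-s)}$, where we take $\alpha=h/2$ if $\phi=\phi_0$. The sum is thus at most
\[
C\phi(d)\sum_{t,s\ge0}(1+t)e^{-(\beta-\alpha)t}e^{-(\alpha+\beta-h)s}\le C\phi(d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:hypex}]
Fix $h/2<\alpha<\beta$. By Lemma \ref{lem:conv}, the part of $p$ with $d(x,y)>R$ has norm $O(e^{-(\beta-\alpha)R})$. The rest is locally Hilbert--Schmidt, so $p\in C^*(X)$. Assume now that $[p]\ne0$.

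\emph{Step 1: there is $R$ with $\inf_x\|p\chi_{B_R(x)}\|>0$.} Extensions of $C(S^{n-1})$ are classified by their Fredholm indices \cite{BDF}. So by Theorem \ref{thm:HR}, there is a continuous matrix function $u$ on $\overline X$, unitary outside a compact set, with $\Ind(pup)\ne0$. The group of orientation preserving isometries is connected and acts continuously on $\overline X$. Hence all translates of $p$ under this group have the same index.

If the claim fails, there are translates $p_j$ with $\|p_j\chi_{B_j(o)}\|\to0$. Then $p_j(u^*u-1)$ and $p_j(uu^*-1)$ tend to zero in norm. For fixed $R$, so does the part of $[p_j,u]$ with $x$ or $y$ in $B_R(o)$. The remaining part has norm at most
\[
C\sup_{x,y\notin B_R(o)}e^{-(\beta-\alpha)d(x,y)}|u(x)-u(y)|,
\]
which is small for large $R$. Thus $\|[p_j,u]\|\to0$, and $p_jup_j$ is eventually invertible on the range of $p_j$. This is a contradiction.

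\emph{Step 2: a tree of centers.} Let $\lambda$ be a large even integer and $\ell=\log\lambda$. In the upper half-space model, set
\[
\Gamma=\{\gamma_{j,\kappa}=(\lambda^{j+1}\kappa,\lambda^j):j\in\Z,\ \kappa\in\Z^{n-1}\}.
\]
This set is $\ell$-separated, and $X$ lies within bounded distance of it. Call $j$ the \emph{level} of $\gamma_{j,\kappa}$, and $\gamma_{j+1,\lfloor\kappa/\lambda\rfloor}$ its \emph{parent}. Each point has $e^{h\ell}$ children. If $x_m$ is the $m$-th ancestor of $x\in\Gamma$, then moving vertically and then horizontally shows that
\begin{equation}\label{eq:tree}
d(x,x_m)\le\ell m+\sqrt{n-1}\,\lambda.
\end{equation}

By Step 1, there are unit vectors $g_\gamma$ supported in $B_R(\gamma)$ with $\|pg_\gamma\|$ bounded below. Define $U_0\delta_\gamma=pg_\gamma/\|pg_\gamma\|$. Then $U_0$ is fast, and $\|U_0^*U_0-1\|_\alpha\le Ce^{-(\beta-\alpha)\ell}$ with $C$ independent of $\lambda$. Fix $\lambda$ so large that $U=U_0(U_0^*U_0)^{-1/2}$ is a fast isometry from $\ell^2(\Gamma)$ into the range of $p$. It remains to accommodate the range $\mathcal H'$ of $p'=p-UU^*$.

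\emph{Step 3: a frame for $\mathcal H'$.} The trace of $\chi_Qp\chi_Q$ is bounded uniformly in $Q$, because $2\beta>h$. Choose in each $L^2(Q)$ orthonormal eigenvectors for its $N_0$ largest eigenvalues. Let $F:\ell^2(\{Q\}\times\{1,\dots,N_0\})\to L^2(X)$ be the resulting isometry. The blocks of $(1-FF^*)p$ have norm at most $C\min(N_0^{-1/2},e^{-\beta d(z_Q,z_{Q'})})$. Hence $S=p(1-FF^*)p$ satisfies $\|S\|_\alpha\to0$ as $N_0\to\infty$.

For large $N_0$, the operator $G_0=F^*p(1-S)^{-1/2}$ is therefore fast, and $G_0^*G_0=p$. Move each index to a nearest point of $\Gamma$, and multiply $G_0$ on the right by $p'$. For some $N$, we obtain a fast operator
\[
G:L^2(X)\to\ell^2(\Gamma\times\{1,\dots,N\}),\qquad G^*G=p'.
\]

\emph{Step 4: the swindle.} Split the children of each $a\in\Gamma$ into two equal halves. For $m\ge1$, let $v_{a,m}\in\ell^2(\Gamma)$ be supported on the $m$-th generation of descendants of $a$, with value $\pm e^{-h\ell m/2}$ according to the half they descend from. These Haar vectors are orthonormal: if two distinct ones overlap, then one is constant on the support of the other, which has sum zero. For $k\ge0$, put
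\[
I_k\delta_{a,i}=2^{-k/2}\sum_{\substack{N2^k\le m<N2^{k+1}\\ m\equiv i\bmod N}}v_{a,m},\qquad J_k=I_kG.
\]
The $J_k$ restrict to isometries $\mathcal H'\to\ell^2(\Gamma)$ with mutually orthogonal ranges. Define
\[
W=J_0^*+U(1-B),\qquad B=\sum_{k\ge0}(J_kJ_k^*-J_kJ_{k+1}^*).
\]
For $\psi\in\mathcal H'$, this maps $J_0\psi$ to $\psi$ and $J_{k+1}\psi$ to $UJ_k\psi$. It agrees with $U$ on vectors orthogonal to all of these. So $W$ is unitary from $\ell^2(\Gamma)$ onto the range of $p$.

\emph{Step 5: decay.} Let $x,y\in\Gamma$ have levels $j,j'$ and distance $d$. Since $GG^*$ is fast, there are $\alpha'>h/2$ and $\varepsilon>0$ with
\[
|B(x,y)|\le C\sum_{1/4\le m/m'\le4}(mm')^{-1/2}e^{-h\ell(m+m')/2}e^{-(\alpha'+\varepsilon)d(x_m,y_{m'})}.
\]
Put $t=m+m'$, so that $(mm')^{-1/2}\le C/t$. By \eqref{eq:tree}, $d(x_m,y_{m'})\ge(d-\ell t)_+-C$. Comparing levels, also $d(x_m,y_{m'})\ge\ell|j-j'+2m-t|$. Use the second bound in the factor with $\varepsilon$ to sum over $m$ at fixed $t$. With $c=\min(h/2,\alpha'-h/2)$, this leaves
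\[
|B(x,y)|\le C\sum_{t\ge1}\frac{e^{-h\ell t/2-\alpha'(d-\ell t)_+}}t\le Ce^{-hd/2}\sum_{t\ge1}\frac{e^{-c|d-\ell t|}}t\le C\phi_0(d).
\]
The last step uses $1+d\le(1+\ell)t(1+|d-\ell t|)$. As $J_0^*$ and $U$ are fast, Lemma \ref{lem:conv} gives $\|W\|_{\phi_0}<\infty$. Finally, $w_\gamma=W\delta_\gamma$ equals $pw_\gamma$, so
\[
|w_\gamma(x)|\le C\sum_Qe^{-\beta d(x,z_Q)}\|\chi_Qw_\gamma\|\le C\phi_0(d(x,\gamma)).\qedhere
\]
\end{proof}

The last example shows that the integral test in (a) is exact. The projection onto the constants on an expander is close to an average of heat operators over arbitrarily many time scales. This lets us distribute a non-local unitary thinly over many distances.

\begin{proposition}\label{prop:genex}
Let $\eta:[0,\infty)\to(0,\infty)$ be non-increasing, with $\int_0^\infty\eta=\infty$ and $\eta(t)\le D\eta(2t)$. There are a four-manifold $X$ of bounded geometry and a projection $p\in C^*(X)$ with $[p]\ne0$, which has a Wannier basis with a bounded envelope satisfying $\phi(r)\le\eta(\log\Lambda(r))/\Lambda(r)$ for large $r$.
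\end{proposition}

We use two known facts. First, there are closed connected hyperbolic surfaces of arbitrarily large injectivity radius whose first non-zero Laplace eigenvalue is at least $3/16$, namely congruence covers of a compact arithmetic surface \cite{BS,Bergeron}. Second, the heat kernel of $\HH^2$ satisfies \cite{DM}
\begin{equation}\label{eq:heat}
k_t(r)\le Ce^{-t/4-r^2/4t}\quad(t\ge1),\qquad\int_1^\infty k_t(r)\,dt\le Ce^{-r}.
\end{equation}

\begin{lemma}\label{lem:heat}
Let $Y$ be a Hermitian matrix with $\|Y\|\le\pi$, and let $\varepsilon>0$ and $R\ge1$. There are a surface $\Sigma$ as above, with injectivity radius at least $1$, and a unitary $V$ such that $V-1$ has a matrix-valued kernel on $\Sigma$ of norm at most $C\varepsilon\eta(d)e^{-d}$, where $d=d(x,y)$, and
\[
\|V-e^{iP_0\otimes Y}\|\le\pi e^{-3R/16}.
\]
Here $P_0$ projects onto the constant functions, and $C$ depends only on $\eta$.
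\end{lemma}
\begin{proof}
Since $\int\eta=\infty$, we can choose $R'$ such that $a=\varepsilon\eta1_{[R,R']}$ has integral $1$. Put $\theta=\int a(t)e^{-t\Delta}dt$ and $V=e^{i\theta\otimes Y}$. The spectral gap gives $\|\theta-P_0\|\le e^{-3R/16}$, which implies the last estimate. Expanding the exponential,
\[
V-1=\int_1^\infty e^{-t\Delta}\otimes c(t)\,dt,\qquad c=\sum_{m\ge1}\frac{(iY)^m}{m!}a^{*m}.
\]
Among $m$ numbers with sum $t$, one is at least $t/m$. Hence $a^{*m}(t)\le m\varepsilon\eta(t/m)\le Dm^{1+\log_2D}\varepsilon\eta(t)$, and $\|c(t)\|\le C\varepsilon\eta(t)$. Since $a^{*m}$ is supported in $[1,mR']$, we also have $\|c(t)\|\le C_ae^{-9t}$, with $C_a$ depending on $a$ but not on $\Sigma$.

Let $K(r)=\int c(t)k_t(r)dt$. Split the integral at $t=r/16$ and use \eqref{eq:heat}, noting that $\eta$ decays at most polynomially. This gives
\[
\|K(r)\|\le C\varepsilon\big(\eta(r/16)e^{-r}+re^{-4r}\big)\le C\varepsilon\eta(r)e^{-r}.
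\]
As $9t+r^2/4t\ge3r$, we also have $\|K(r)\|\le CC_ae^{-3r}$. The kernel of $V-1$ at $(x,y)$ is the sum of $K(d(\tilde x,\tilde y))$ over the lifts $\tilde y$ of $y$. A nearest lift contributes $K(d)$. If $\Sigma$ has injectivity radius $\iota\ge1$, the other lifts are at distance at least $\max(d,\iota)$, and at most $Ce^s$ of them are within distance $s$. They contribute at most $CC_ae^{-2\max(d,\iota)}$. For large $\iota$ this is less than $\varepsilon\eta(d)e^{-d}$ for all $d$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:genex}]
\emph{The manifold.} For $j\ge1$ let $L_j=10j$, $T_j=\R^2/L_j\Z^2$ and $h_j=1+1/j$. Let $\Sigma_j$ be a surface from Lemma \ref{lem:heat}, to be chosen inductively, rescaled to curvature $-h_j^2$. Join each block $M_j=\Sigma_j\times T_j$ to the next by a connected sum. Use necks of uniformly bounded geometry and size, attached in balls of radius $1/10$ around points of $\Sigma_j\times\{(\frac12,\frac12)\}$ at distance at least $1$ from each other. Call the result $X$. Distances within a block change by at most an additive constant.

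A ball of radius $r$ in $X$ meets at most $C(1+r)$ blocks, each within a ball of radius $r+C$ of that block. So for every $j$ and $r$,
\[
\Lambda(r)\le\sum_{i<j}\vol M_i+CL_j^2e^{h_jr}+C(1+r)^3e^{h_{j+1}r}\le C_je^{h_jr}.
\]
Here $C_j$ depends only on $j$ and $\Sigma_1,\dots,\Sigma_{j-1}$. Consequently, whenever $\Lambda(r)\ge1$,
\begin{equation}\label{eq:target}
\eta(\log\Lambda(r))/\Lambda(r)\ge c_j\eta(h_jr)e^{-h_jr},
\end{equation}
where $c_j>0$ is known before $\Sigma_j$ is chosen.

\emph{The basis.} Embed $\ell^2((\Z/L_j)^2;\C^2)$ in $L^2(T_j)$, using normalized indicators of two disjoint discs within distance $1/4$ of each lattice point. All functions below then vanish near the necks. Let $\Pi^0_j$ be the projection onto the span of the vectors $\delta_a\otimes e_1$. It has the same rank as $\Pi_{L_j}$, so $\Pi_{L_j}=e^{iY}\Pi^0_je^{-iY}$ for a Hermitian $Y$ with $\|Y\|\le\pi$. Apply Lemma \ref{lem:heat} with $R=j$ and $\varepsilon=\varepsilon_j$ to obtain $\Sigma_j$ and $V_j$.

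Let $g_Q$ be the normalized indicators of the cells of $\Sigma_j$, and let $P_1\ge P_0$ project onto their span. The functions
\[
w_{Q,a}=V_j(g_Q\otimes\delta_a\otimes e_1),\qquad\text{centered at }(z_Q,a),
\]
form an orthonormal basis for $p_j=V_j(P_1\otimes\Pi^0_j)V_j^*$. Each is the sum of a uniformly bounded function supported within distance $C$ of its center, and a function bounded by $C_j'\varepsilon_j\eta(h_jr)e^{-h_jr}$ at distance $r$ from the center. The constant $C_j'$ accounts for the diameter of $T_j$ and does not depend on $\Sigma_j$ or $\varepsilon_j$. Choose $\varepsilon_j$ with $C_j'\varepsilon_j\le\min(1,c_j)$. By \eqref{eq:target}, $p=\bigoplus_jp_j$ has a Wannier basis with the required envelope.

\emph{The class.} By Lemma \ref{lem:heat}, $\|p_j-p_j'\|\to0$, where
\[
p_j'=(P_1-P_0)\otimes\Pi^0_j+P_0\otimes\Pi_{L_j}.
\]
Uniformly in $j$, the projection $P_0$ is approximated by a heat operator at a fixed large time, and hence, by \eqref{eq:heat}, by operators of bounded propagation. The same holds for $P_1$, $\Pi_j^0$ and $\Pi_{L_j}$. So $\bigoplus_jp_j'\in C^*(X)$. It differs from $p$ by a compact operator, so $p\in C^*(X)$.

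For $f\in C_0((\R^2/\Z^2)\setminus\{0\})$, let $f_j(x,s)=f(s/L_j)$ on the part of $M_j$ outside the necks, and $f_j=0$ elsewhere. The oscillation of $f_j$ on balls of fixed radius tends to zero as $j\to\infty$. By Lemma \ref{lem:osc}, $T\otimes f\mapsto(Tf_j)_j$ therefore defines a $*$-homomorphism
\[
C^*(X)\otimes C_0((\R^2/\Z^2)\setminus\{0\})\to\textstyle\prod_j\mathbb K\big/\bigoplus_j\mathbb K,
\]
where $\mathbb K$ denotes the compact operators. Taking the product with the Bott class yields a homomorphism $K_0(C^*(X))\to\prod_j\Z/\bigoplus_j\Z$. It sends $[p]$ to the sequence of Bott indices \cite{EL} of the pairs $p_je^{2\pi is_1/L_j}p_j$, $p_je^{2\pi is_2/L_j}p_j$.

For large $j$ we may replace $p_j$ by $p_j'$. On the first summand of $p_j'$ the two matrices commute, so it contributes $0$. The second summand contributes $\pm1$ by (I2), since $P_0$ has rank one. Thus $[p]\ne0$.
\end{proof}

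\begin{theorem}\label{thm:sharp}
The optimality statements of the Main Theorem hold.
\end{theorem}
\begin{proof}
They are Propositions \ref{prop:genex}, \ref{prop:polyex} and \ref{prop:hypex}. The next section gives a projection to which the last of these applies.
\end{proof}

\section{Landau level examples and discussion}\label{sec:Landau}

On the Euclidean plane, consider the Landau Hamiltonian of field strength $b$, perturbed by a potential with $\sup|V|<b$. Its Landau bands have non-zero class in $K_0(C^*(\R^2))$ \cite[\S4]{LT}. By Theorem \ref{thm:main}, none of them has a Wannier basis with envelope $o(r^{-2})$, for any set of centers. The periodic basis of \cite{RZE} for the unperturbed lowest level, which decays like $r^{-2}$, therefore cannot be improved by giving up periodicity.

\medskip
Now let $X=\HH^2$ be the Poincar\'e disc, with constant magnetic field $b>1/2$. In the symmetric gauge, the lowest Landau level consists of the square-integrable functions $(1-|z|^2)^bF(z)$ with $F$ holomorphic \cite{CH}. Its projection is a weighted Bergman projection, with
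\[
|p(z,z')|=\frac{2b-1}{4\pi}\Big(\cosh\frac{d(z,z')}2\Big)^{-2b}\le Ce^{-b\,d(z,z')}.
\]
In the basis of normalized monomials, $pzp$ is the unilateral shift with weights $\sqrt{(k+1)/(k+2b)}$. It has index $-1$, so $[p]\ne0$. Theorem \ref{thm:main} and Prop.~\ref{prop:hypex} now give the following.

\begin{theorem}
For every $b>1/2$, the lowest Landau level of the hyperbolic plane has a Wannier basis with envelope $Ce^{-r/2}/(1+r)$. It has none with envelope $o(e^{-r/2}/r)$.
\end{theorem}

The optimal rate does not depend on $b$, although the kernel of $p$ decays faster as $b$ grows. The basis is uniformly localized in the sense of \cite{LT}, and the class of $p$ is non-zero. So the theorem of \cite{LT} does not remain true if the growth assumption is simply dropped.

\paragraph{Discussion.}
In negative curvature, exponential localization of a Wannier basis is no evidence of topological triviality. One has to compare the decay rate with half the volume entropy.

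The optimality of (a) and (b) refers to the class of manifolds in each statement. A particular manifold or projection may have a stronger obstruction, as on $\HH^n$, where (c) improves on (a). The projection of Prop.~\ref{prop:genex} belongs to $C^*(X)$, but we do not claim that it is a spectral projection of a Schr\"odinger operator. We have not determined the exact threshold for symmetric spaces of higher rank, where only (a) applies, nor have we treated the non-uniform envelopes that occur in Anderson localization.

\end{document}
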